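\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[a4paper, margin=2.54cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Constant loops on $S^2$ via naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGowan, Naef and O'Callaghan proved that, with $\Z_2$ coefficients, the isomorphism $\HH_\bullet(H^\bullet(S^2)) \cong H^\bullet(LS^2)$ fails to identify the algebraic augmentation with restriction to constant loops. We give a short proof that uses the naturality of the Jones map and no formula for it. The computation consists of one identity on the $1$-simplex and one on the $2$-simplex. It determines the defect completely, and so also recovers the comparison with the homotopy inner product of Poirier--Tradler.
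\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a simply connected finite simplicial set and $LX$ the free loop space of its realization. A theorem of Jones \cite{Jon87}, whose proof was completed by Ungheretti \cite{Ung17}, computes the cohomology of $LX$ from the normalized cochain algebra of $X$ by means of an isomorphism
\[
\psi \colon \HH_\bullet(N^\bullet(X)) \cong H^\bullet(LX).
\]
An equivalence of dg-algebras $N^\bullet(X) \simeq H^\bullet(X)$ turns $\psi$ into
\[
\phi \colon \HH_\bullet(H^\bullet(X)) \cong H^\bullet(LX).
\]
Both sides now map to $H^\bullet(X)$. On the left we have the augmentation $f$ carried by the Hochschild homology of a commutative algebra, and on the right the restriction $h$ to constant loops. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[McGowan--Naef--O'Callaghan \cite{MNO25}]\label{thm:main}
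Let $\alpha$ be the generator of $H^2(S^2,\Z_2)$. Then $h\phi(1 \oo \alpha \oo \alpha) = \alpha$, whereas $f(1 \oo \alpha \oo \alpha) = 0$. In particular the square
\[
\begin{tikzcd}[column sep=large, row sep=large]
\HH_\bullet(H^\bullet(S^2,\Z_2)) \ar[r, "f"] \ar[d, "\phi"'] & H^\bullet(S^2,\Z_2) \ar[d, equal] \\
H^\bullet(LS^2,\Z_2) \ar[r, "h"] & H^\bullet(S^2,\Z_2)
\end{tikzcd}
\]
fails to commute.
\end{theorem}

The proof in \cite{MNO25} unwinds Ungheretti's homotopy coherent transformation to second order, solves the resulting equation for a ternary operation in the surjection operad, and evaluates the solution by interval cuts. We need none of these steps. Standard homological algebra shows that $h\psi$ is induced by \emph{some} natural chain map $\Psi$ with $\Psi(1)=1$. We then show that \emph{every} such map satisfies
\[
\Psi(y) = y, \qquad \Psi(y \oo y) = y, \qquad \Psi(1 \oo y \oo y) = y
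\]
for cochains $y$ of degree $0$, $1$ and $2$ respectively. Each formula follows from the one before it by writing $y$ as a coboundary on a standard simplex.

The theorem has a counterpart in string topology. Menichi \cite{Men09} found that over $\Z_2$ the Poincar\'e pairing on $H^\bullet(S^2)$ does not produce the string topology BV algebra of $S^2$. Poirier and Tradler \cite{PT23} obtained the correct BV algebra from a locally constructed homotopy inner product $\widetilde{\mathbf F}$, that is, a bimodule map with higher homotopies in the sense of \cite{Tra08}. The same computation gives the second main result of \cite{MNO25}.

\begin{theorem}[McGowan--Naef--O'Callaghan \cite{MNO25}]\label{thm:inner}
The homotopy inner product associated with the linear form $\langle h\phi(-), [S^2] \rangle$ on $\HH_2(H^\bullet(S^2,\Z_2))$ is $\widetilde{\mathbf F}$.
\end{theorem}

\subsection{Attribution}
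The plan of evaluating a cochain-level model of $h\psi$ on $1 \oo \alpha \oo \alpha$ comes from \cite{MNO25}. Lemma~\ref{lem:strict} is a form of the method of acyclic models \cite{EM53}. The induction in Proposition~\ref{prop:key} adapts to the Hochschild complex the classical argument that Steenrod squares commute with coboundaries, and hence that $\Sq^0 = \id$ (see \cite{Ste47, May70}). It is well known that $\Sq^0$ obstructs the $E_\infty$-formality of spheres; see the introduction of \cite{HL24}.

\subsection{Conventions}
Coefficients are always $\Z_2 = \Z/2\Z$, so there are no signs. Differentials raise degree by one and chain maps preserve degree. We write the cup product as juxtaposition. Simplicial sets are finite, and ``natural'' refers to all maps between them. The \emph{normalized} cochains $N^\bullet(X)$ are those vanishing on degenerate simplices, so that $N^k(\Delta^n) = 0$ for $k > n$.

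\subsection{Organisation of the paper}
Section~\ref{sec:hoch} fixes notation for Hochschild chains. Section~\ref{sec:jones} produces the chain map $\Psi$, and Section~\ref{sec:simplices} computes the values of it that we need. Both theorems are deduced in Section~\ref{sec:proofs}.

\section{The Hochschild complex}\label{sec:hoch}
The Hochschild complex of a dg-algebra $A$ is $\CH(A) = \bigoplus_{n \geq 0} A^{\oo n+1}$, where $a_0 \oo \cdots \oo a_n$ has degree $|a_0| + \dots + |a_n| - n$. Its differential $D$ is the sum of the internal differential and the Hochschild boundary, and $\HH_m(A)$ denotes its homology in degree $m$. Our computation uses only the formulas $Da = da$ and
\begin{align}
D(a \oo b) &= da \oo b + a \oo db + ab + ba, \label{eq:D1}\\
D(1 \oo a \oo b) &= 1 \oo da \oo b + 1 \oo a \oo db + a \oo b + 1 \oo ab + b \oo a. \label{eq:D2}
\end{align}
When $A$ is commutative, the projection onto the summand $n=0$ is a chain map. It induces $f$.

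Following \cite{MNO25}, we take $S^2 = \Delta^2/\partial\Delta^2$. Then
\[
N^\bullet(S^2) = H^\bullet(S^2) = \Z_2[\alpha]/(\alpha^2)
\]
as dg-algebras, and $\phi$ is defined by this identification, so $\phi = \psi$. The normalized Hochschild complex of this algebra has zero differential. Its basis consists of the elements $1 \oo \alpha^{\oo n}$ and $\alpha \oo \alpha^{\oo n}$, of degrees $n$ and $n+2$. Thus $\HH_2(H^\bullet(S^2))$ has basis $\alpha$, $1 \oo \alpha \oo \alpha$.

\section{Naturality of the Jones--Ungheretti isomorphism}\label{sec:jones}
Let $S^\bullet$ denote normalized singular cochains. We use the theorem that defines $\psi$ in the following form.

\begin{theorem}[Jones \cite{Jon87}, Ungheretti \cite{Ung17}]\label{thm:JU}
For all finite simplicial sets $X$ there are natural chain maps
\[
\CH(N^\bullet(X)) \xleftarrow{\ \varepsilon\ } E(X) \xrightarrow{\ J\ } S^\bullet(LX),
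\]
and $\varepsilon$ is a quasi-isomorphism. If $X$ is simply connected, then $\psi := J_* \varepsilon_*^{-1}$ is an isomorphism.
\end{theorem}

To match this with the references, take $E(X)$ to be the direct sum totalization of the resolution $QB^{\mathrm{cyc}}_\bullet S^\bullet(|X|)$ in the Main Theorem of \cite{Ung17}. The map $\varepsilon$ is its augmentation, followed by the map induced by the dg-algebra quasi-isomorphism $S^\bullet(|X|) \to N^\bullet(X)$. The map $J$ is the other leg of Ungheretti's natural zigzag, followed by Jones' comparison map, which comes from the evaluation maps $|\Delta^n| \times LX \to |X|^{n+1}$. These descriptions play no further role.

\begin{lemma}\label{lem:strict}
There is a natural chain map $\Psi \colon \CH(N^\bullet(X)) \to N^\bullet(X)$ that induces $h\psi$. For $X = \Delta^0$ it satisfies $\Psi(1) = 1$.
\end{lemma}

\begin{proof}
We work in the abelian category of contravariant functors from finite simplicial sets to vector spaces. By the Yoneda lemma, natural maps from a functor $T$ to the functor $X \mapsto \Map(X_n,\Z_2)$ correspond to linear forms on $T(\Delta^n)$. Since $T \mapsto T(\Delta^n)^*$ is exact, the functor $X \mapsto \Map(X_n,\Z_2)$ is injective, and so is its direct summand $N^n$ \cite[Lemma 8.3.7]{Wei94}.

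Hence $N^\bullet$ is a bounded below complex of injectives. Any quasi-isomorphism induces a bijection on homotopy classes of maps into such a complex \cite[Corollary 10.4.7]{Wei94}. The composite of $J$ with the restriction to constant loops $S^\bullet(LX) \to S^\bullet(|X|) \to N^\bullet(X)$ is therefore homotopic to $\Psi\varepsilon$ for some natural chain map $\Psi$, and then $\Psi_* = hJ_*\varepsilon_*^{-1} = h\psi$. For $X = \Delta^0$ both $h$ and $\psi$ are isomorphisms between copies of $\Z_2$, so $\Psi(1) = 1$.
\end{proof}

\section{Standard simplices}\label{sec:simplices}
In this section $\Psi \colon \CH(N^\bullet(X)) \to N^\bullet(X)$ is any natural chain map such that $\Psi(1) = 1$ for $X = \Delta^0$. Both proofs rest on the fact that an $n$-cochain on $X$ is determined by its pullbacks along the maps $\Delta^n \to X$.

\begin{lemma}\label{lem:vanish}
If $c = a_0 \oo \cdots \oo a_k$ has degree $n \geq 0$ and $|a_i| > n$ for some $i$, then $\Psi(c) = 0$.
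\end{lemma}

\begin{proof}
For every $\sigma \colon \Delta^n \to X$ we have $\sigma^* a_i = 0$, so $\sigma^*\Psi(c) = \Psi(\sigma^* c) = 0$.
\end{proof}

\begin{proposition}\label{prop:key}
For every $X$ and every $y \in N^n(X)$ we have
\begin{enumerate}
\item[(a)] $\Psi(y) = y$;
\item[(b)] $\Psi(y \oo y) = y$ if $n = 1$;
\item[(c)] $\Psi(1 \oo y \oo y) = y$ if $n = 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each statement is an equality of $n$-cochains that depend naturally on $y$, so it holds for all $X$ once it holds for $X = \Delta^n$. We assume $X = \Delta^n$. If $n > 0$ we can then write $y = dx$ with $x \in N^{n-1}(\Delta^n)$.

(a) The case $n = 0$ is our assumption on $\Psi$. For $n > 0$, induction gives $\Psi(y) = d\Psi(x) = dx = y$.

(b) Here $x$ is a $\Z_2$-valued function on vertices, so $x^2 = x$. Differentiating gives $xy + yx = y$, and \eqref{eq:D1} becomes
\[
D(x \oo y) = y \oo y + y.
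\]
The chain $x \oo y$ has degree $0 < |y|$, so $\Psi(x \oo y) = 0$ by Lemma~\ref{lem:vanish}. Hence $\Psi(y \oo y) = \Psi(y) = y$.

(c) Here $xy \in N^3(\Delta^2) = 0$, so \eqref{eq:D2} and \eqref{eq:D1} give
\[
D(1 \oo x \oo y) = 1 \oo y \oo y + x \oo y + y \oo x = 1 \oo y \oo y + D(x \oo x).
\]
The chain $1 \oo x \oo y$ has degree $1 < |y|$, so $\Psi(1 \oo x \oo y) = 0$ by Lemma~\ref{lem:vanish}. Applying (b) to the $1$-cochain $x$, we conclude that
\[
\Psi(1 \oo y \oo y) = d\Psi(x \oo x) = dx = y. \qedhere
\]
\end{proof}

\begin{remark}
Although the proof does not need it, the computation has a familiar meaning. Put $a \smile_0 b = ab$, $a \smile_1 b = \Psi(a \oo b)$ and $a \smile_2 b = \Psi(1 \oo a \oo b)$. We have $\Psi(ab) = ab$ by (a) and $\Psi(1 \oo ab) = 0$ by Lemma~\ref{lem:vanish}. So $\Psi$ takes \eqref{eq:D1} and \eqref{eq:D2} to Steenrod's coboundary formulas
\[
d(a \smile_i b) = da \smile_i b + a \smile_i db + a \smile_{i-1} b + b \smile_{i-1} a, \qquad i = 1,2.
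\]
In these terms the defect in Theorem~\ref{thm:main} is $\alpha \smile_2 \alpha = \Sq^0 \alpha$.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chain $1 \oo \alpha \oo \alpha$ is a cycle by \eqref{eq:D2}, and $f$ sends it to zero by definition. By Lemma~\ref{lem:strict} and Proposition~\ref{prop:key}(c),
\[
h\phi(1 \oo \alpha \oo \alpha) = \Psi(1 \oo \alpha \oo \alpha) = \alpha \neq 0. \qedhere
\]
\end{proof}

For Theorem~\ref{thm:inner}, let $A = H^\bullet(S^2)$ and $\overline{A} = A/\Z_2 1$. A homotopy inner product on $A$ has components $F_{p,q} \colon \overline{A}^{\oo p} \oo A \oo \overline{A}^{\oo q} \to A^*$ (see \cite[Section 2]{PT23}). The one associated with a closed linear form $W$ on the normalized Hochschild complex is, as in \cite{MNO25}, given by
\begin{equation}\label{eq:F}
F_{p,0}(a_1,\dots,a_p;m)(m') = W(mm' \oo a_1 \oo \cdots \oo a_p), \qquad F_{p,q} = 0 \text{ for } q > 0.
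\end{equation}
Poirier and Tradler list the non-zero values of $\widetilde{\mathbf F}$ on basis elements in \cite[Example 4.2]{PT23}. They are
\begin{equation}\label{eq:PT}
\widetilde{\mathbf F}_{0,0}(\alpha)(1) = \widetilde{\mathbf F}_{0,0}(1)(\alpha) = \widetilde{\mathbf F}_{2,0}(\alpha,\alpha;1)(1) = 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
The form $W = \langle h\phi(-),[S^2] \rangle$ vanishes outside degree $2$. By Proposition~\ref{prop:key}(a) and (c), it equals $1$ on both basis elements $\alpha$ and $1 \oo \alpha \oo \alpha$ of that degree. On basis elements, \eqref{eq:F} is therefore non-zero exactly when $p = 0$ and $mm' = \alpha$, or $p = 2$ and $mm' = 1$. These are the three cases of \eqref{eq:PT}.
\end{proof}

\begin{thebibliography}{MNO25}

\bibitem[EM53]{EM53}
S.~Eilenberg and S.~Mac~Lane, \emph{Acyclic models}, Amer. J. Math. \textbf{75} (1953), 189--199.

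\bibitem[HL24]{HL24}
G.~Heuts and M.~Land, \emph{Formality of $\mathbb{E}_n$-algebras and cochains on spheres}, arXiv:2407.00790.

\bibitem[Jon87]{Jon87}
J.~D.~S. Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. \textbf{87} (1987), 403--423.

\bibitem[May70]{May70}
J.~P. May, \emph{A general algebraic approach to Steenrod operations}, The Steenrod Algebra and its Applications, Lecture Notes in Math. 168, Springer, 1970, 153--231.

\bibitem[Men09]{Men09}
L.~Menichi, \emph{String topology for spheres}, Comment. Math. Helv. \textbf{84} (2009), 135--157.

\bibitem[MNO25]{MNO25}
R.~McGowan, F.~Naef and B.~O'Callaghan, \emph{Non-formality of $S^2$ via the free loop space}, Higher Structures \textbf{9} (2025), no.~2, 198--210; arXiv:2405.12047.

\bibitem[PT23]{PT23}
K.~Poirier and T.~Tradler, \emph{A note on the string topology BV-algebra for $S^2$ with $\Z_2$ coefficients}, Bull. Belg. Math. Soc. Simon Stevin \textbf{30} (2023), no.~4, 482--509; arXiv:2301.05381.

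\bibitem[Ste47]{Ste47}
N.~E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. (2) \textbf{48} (1947), 290--320.

\bibitem[Tra08]{Tra08}
T.~Tradler, \emph{Infinity-inner-products on $A$-infinity-algebras}, J. Homotopy Relat. Struct. \textbf{3} (2008), 245--271.

\bibitem[Ung17]{Ung17}
M.~Ungheretti, \emph{Free loop space and the cyclic bar construction}, Bull. Lond. Math. Soc. \textbf{49} (2017), 95--101; arXiv:1602.09035.

\bibitem[Wei94]{Wei94}
C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
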